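# A short proof of the regularity theorem for conformal structures on closed 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalos, Cogo and Royo Abrego proved that a $W^{k,q}$ metric on a closed orientable 3-manifold with Cotton tensor in $W^{l,q}$ is conformally diffeomorphic to a $W^{l+3,q}$ metric of constant scalar curvature. We give a short proof that does not need orientability. It uses no harmonic coordinates, no change of smooth structure, and no previous result on the Yamabe problem or the mass of rough metrics. Apart from textbook material, its only input is the positive mass inequality for smooth metrics.

## 1. Introduction

Let $M$ be a smooth, closed, connected 3-manifold. Fix $3<q<\infty$ and write $W^m=W^{m,q}$. For a Riemannian metric $g\in W^k$, $k\ge2$, put
$$[\![g]\!]_k=\{\Phi^*(u^4g):\ 0<u\in W^k,\ \ \Phi:M\to M\text{ a }W^{k+1}\text{ diffeomorphism}\}.$$
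For a symmetric 2-tensor $T$ let $(d^\nabla T)_{abc}=\nabla_cT_{ab}-\nabla_bT_{ac}$. The Schouten and Cotton tensors are
$$P_g=\mathrm{Ric}_g-\tfrac14R_g\,g,\qquad C_g=d^\nabla P_g .$$

**Theorem.** *Let $k\ge2$ and $0\le l\le k$ be integers. If $g\in W^k$ and $C_g\in W^l$, then $[\![g]\!]_k$ contains a metric of class $W^{l+3}$ with constant scalar curvature.*

### Previous proofs

For orientable $M$ this is Theorem A of Avalos, Cogo and Royo Abrego [2]. Their proof has three parts.

1. The scalar curvature is made constant using their solution of the Yamabe problem for $W^{2,q}$ metrics [1]. That paper develops elliptic theory and a blow-up analysis of the Green function for rough metrics. It then applies the low-regularity positive mass theorem of Lee and LeFloch [12], including its rigidity statement.
2. Equations for $\Delta\mathrm{Ric}$ and for $g$ are bootstrapped in harmonic coordinates.
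3. The harmonic atlas is shown to be more regular, and Whitney's theorem on smooth structures gives a global diffeomorphism.

In the recent paper [3], the same authors replace part 1 by a first eigenfunction of the conformal Laplacian. This gives a $W^{l+3}$ representative for all $q>2$, without orientability. The proof still uses harmonic atlases, together with a Sobolev version of Whitney's theorem. To obtain constant scalar curvature, [3] still invokes [1] and assumes orientability. Earlier local results in Hölder classes are in [11, 14].

### What is new

We deduce the Theorem from two propositions and prove both directly.

**Proposition A.** *If $k\ge2$, $g\in W^k$ and $C_g\in W^{k-2}$, then $[\![g]\!]_k$ contains a $W^{k+1}$ metric.*

**Proposition B.** *If $k\ge3$ and $g\in W^k$, then $u^4g$ has constant scalar curvature for some positive $u\in W^k$.*

The contribution lies in their proofs.

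- Proposition A follows from one div–curl lemma, applied first to the Schouten tensor and then to a Hessian. The conformal factor and the diffeomorphism are both obtained globally by inverting $1-\Delta$ on functions. This replaces parts 2 and 3.
- In Proposition B the metric is $C^2$. The constant term of the Green function is continuous in the $C^2$ topology, so the smooth positive mass inequality suffices. This replaces the use of [1] and [12], and it removes orientability.

The Theorem contains the classical three-dimensional Yamabe problem, so an input such as the smooth positive mass inequality is to be expected. We use no result from [1, 2, 3], and we do not treat the additional range $2<q\le3$ of [3].

Several ideas are borrowed. Improving the scalar curvature before making it constant appears in [3]. Using solutions of an elliptic equation as coordinates or as an embedding goes back to [4, 7]. Section 4 adapts the arguments of Trudinger, Aubin and Schoen (see [13, 15]) and the Schoen–Yau variation of the mass [16].

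## 2. Tools

On open sets all Sobolev spaces are local. The space $W^{-1}$ consists of the distributions locally of the form $f_0+\partial_if_i$ with $f_0,f_i\in L^q$. We write $H^1=W^{1,2}$.

**Sobolev calculus.** For $m\ge1$, the space $W^m\subset C^{m-1}$ is an algebra, stable under composition with smooth functions. Moreover $W^m\cdot W^j\subset W^j$ for $0\le j\le m$.

Let $\Phi$ be a $C^1$ diffeomorphism of class $W^{k+1}$. By the chain rule and induction on $j$, composition with $\Phi$ or $\Phi^{-1}$ preserves $W^j$ *functions* for $0\le j\le k+1$. Hence $\Phi^{-1}\in W^{k+1}$, pullback preserves $W^j$ *tensors* for $0\le j\le k$, and the sets $[\![g]\!]_k$ are equivalence classes.

The maps $g\mapsto P_g\in L^q$ and $g\mapsto C_g\in W^{-1}$ are continuous on $W^2$ metrics. So the classical identities
$$C_{u^4g}=C_g,\qquad C_{\Phi^*g}=\Phi^*C_g \tag{1}$$
extend by smooth approximation to $g,u\in W^2$ and $\Phi\in W^3$. For the second, first approximate $\Phi$ with $g$ smooth, and then approximate $g$.

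**Classical results.** Put $L_g=-\Delta_g+\frac18R_g$, so that $R_{u^4g}=8u^{-5}L_gu$. We call $-\Delta_g+V$ *coercive* if its quadratic form dominates a positive multiple of $\|\cdot\|_{H^1}^2$. We use the following results.

**(E1)** If $(a^{ij})$ is continuous and positive definite, then for balls $B'\Subset B$ and smooth $v$,
$$\|v\|_{W^1(B')}\le C\big(\|\partial_i(a^{ij}\partial_jv)\|_{W^{-1}(B)}+\|v\|_{L^q(B)}\big).$$
This is the interior Calderón–Zygmund estimate [8, Ch. 7].

**(E2)** If $g\in C^1$, $V\in C^0$ and $-\Delta_g+V$ is coercive, then it is an isomorphism $W^{2,s}(M)\to L^s(M)$ for $2\le s<\infty$ [9, Chs. 8–9].

**(S)** The sharp Sobolev constant of $\mathbb R^3$ is $S=3b^{2/3}$, where $b=\int_{\mathbb R^3}(1+|x|^2)^{-3}dx$. On $(M,g)$, for every $\delta>0$,
$$(S-\delta)\|v\|_6^2\le\|dv\|_2^2+C_\delta\|v\|_2^2 .$$
See [13, §§2–3]. The inequality passes from smooth to continuous metrics by uniform approximation.

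**(P)** *Positive mass inequality* [16, 15]; see [13, §§9–11]. Let $h$ be a **smooth** metric on $M$ with $L_h$ coercive, and let $L_hG=4\pi\delta_p$. Then, at $p$,
$$G=\mathrm{dist}_h(p,\cdot)^{-1}+A+o(1)\qquad\text{with }A\ge0.$$

Statement (P) is often given in a special conformal gauge. This makes no difference, since replacing $h$ by $\varphi^4h$ multiplies $A$ by $\varphi(p)^{-2}$. The nonorientable case follows from the orientable one, since on the double cover $G$ lifts to a sum of two positive Green functions.

**Lemma 1.** *Let $k\ge2$ and $0\le m\le k$, and let $(a^{ij})\in W^k$ be positive definite on an open subset of $\mathbb R^3$. If $v\in W^m$ and $f=\partial_i(a^{ij}\partial_jv)\in W^{m-1}$, then $v\in W^{m+1}$.*

*Proof.* Let $m=0$. The equation makes sense because $a\in C^1$. Mollifying with $\rho_\varepsilon$ gives $\partial_i(a^{ij}\partial_jv_\varepsilon)=f_\varepsilon+\partial_iK^i_\varepsilon$, with Friedrichs' commutator
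$$K_\varepsilon^i(x)=\int\partial_{z_j}\big[(a^{ij}(z)-a^{ij}(x))\rho_\varepsilon(x-z)\big]\,v(z)\,dz .$$
The kernel is $O(\varepsilon^{-3})$ and supported in $|x-z|\le\varepsilon$, so $K_\varepsilon$ is locally bounded in $L^q$. By (E1), $v_\varepsilon$ is locally bounded in $W^1$. Thus $v\in W^1$.

For $m\ge1$, apply the case $m-1$ to $\partial_sv$, which satisfies
$$\partial_i(a^{ij}\partial_j\partial_sv)=\partial_sf-\partial_i(\partial_sa^{ij}\,\partial_jv)\in W^{m-2}.\qquad\square$$

Take $a^{ij}=\sqrt{\det g}\,g^{ij}$ with $g\in W^k$. Then (E2) and Lemma 1 show that
$$1-\Delta_g:W^{m+1}(M)\to W^{m-1}(M)\ \text{ is an isomorphism for }1\le m\le k. \tag{2}$$

## 3. Gaining one derivative

**Lemma 2.** *Let $g\in W^k$, $k\ge2$, and $0\le m\le k-1$. If a symmetric 2-tensor $T\in W^m$ satisfies $d^\nabla T\in W^m$ and $\operatorname{tr}_gT\in W^{m+1}$, then $T\in W^{m+1}$.*

*Proof.* Work in any smooth chart. Put $T^a_j=g^{ab}T_{bj}$, and write $\equiv$ for equality modulo $W^m$. Since $\partial g\in W^{k-1}$, products of $\partial g$ with $T$ lie in $W^m$. So the hypothesis on $d^\nabla T$ says that $\partial_cT_{ab}$ is symmetric in all three indices modulo $W^m$. Therefore
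$$g^{ab}\partial_bT_{ij}\equiv\partial_iT^a_j,\qquad\quad \partial_aT^a_j\equiv\partial_j\operatorname{tr}_gT\equiv0 .$$
Apply $\partial_a$ to the first relation and use the second. This gives $\partial_a(g^{ab}\partial_bT_{ij})\in W^{m-1}$, and Lemma 1 applies. $\square$

### Proof of Proposition A

**Step 1: the conformal factor.** By (2), there is $\phi\in W^k$ with $(1-\Delta_g)\phi=-\frac14R_g$. The metric $h=e^{2\phi}g\in W^k$ has
$$R_h=e^{-2\phi}\big(R_g-4\Delta_g\phi-2|d\phi|_g^2\big)=-e^{-2\phi}\big(4\phi+2|d\phi|_g^2\big)\in W^{k-1}.$$
Thus $P_h\in W^{k-2}$ has trace $\frac14R_h\in W^{k-1}$, and $d^\nabla P_h=C_g\in W^{k-2}$. Lemma 2 gives $P_h\in W^{k-1}$. In dimension three the curvature tensor is the Kulkarni–Nomizu product of $P_h$ and $h$, so $\mathrm{Rm}_h\in W^{k-1}$.

**Step 2: good functions.** Call $f\in W^{k+1}(M)$ *good* if $\Delta_hf\in W^k$. Every function in $(1-\Delta_h)^{-1}C^\infty(M)$ is good. By (2), good functions are therefore dense in $W^{k+1}$.

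If $f$ is good, its $h$-Hessian $\nabla^2f\in W^{k-1}$ has trace in $W^k$. By the Ricci identity, $d^\nabla\nabla^2f$ is a contraction of $\mathrm{Rm}_h$ with $df$, so it lies in $W^{k-1}$. Lemma 2 gives $\nabla^2f\in W^k$. Hence, for good $f_1,f_2$,
$$d\langle df_1,df_2\rangle_h=\nabla^2f_1(\nabla f_2,\cdot)+\nabla^2f_2(\nabla f_1,\cdot)\in W^k,$$
that is,
$$\langle df_1,df_2\rangle_h\in W^{k+1}. \tag{3}$$

**Step 3: the diffeomorphism.** Embed $M$ smoothly in some $\mathbb R^N$, and let $\pi$ be a smooth retraction of a tubular neighbourhood onto $M$. Approximate the inclusion in $W^{k+1}$ by a map $F=(F^1,\dots,F^N)$ with good components. Diffeomorphisms form an open set in $C^1(M,M)$ [10, Ch. 2]. So for a close enough approximation, $\Psi=\pi\circ F$ is a $W^{k+1}$ diffeomorphism of $M$.

Let $\tilde h=(\Psi^{-1})^*h\in[\![g]\!]_k$. For smooth local coordinates $y^a$ on $M$, put $z^a=y^a\circ\pi$. The components of the inverse of $\tilde h$ satisfy
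$$\tilde h^{ab}\circ\Psi=\langle d(z^a\circ F),d(z^b\circ F)\rangle_h=\sum_{\mu,\nu}\big((\partial_\mu z^a\,\partial_\nu z^b)\circ F\big)\,\langle dF^\mu,dF^\nu\rangle_h .$$
By (3), the right side is a $W^{k+1}$ function. Composition with $\Psi^{-1}$ preserves such functions, so $\tilde h\in W^{k+1}$. $\square$

## 4. Constant scalar curvature

We now prove Proposition B. Let $g\in W^k$ with $k\ge3$, so that $g\in C^2$. Put
$$L=L_g,\qquad E(u)=\int_M\big(|du|^2+\tfrac18R_gu^2\big)\,dv_g,\qquad Y=\inf_{0\ne u\in H^1}\frac{E(u)}{\|u\|_6^2}.$$
We will use the following observation three times.

**(R)** Let $u$ be a weak solution of $Lu=\lambda u^5$, with $\lambda\in\mathbb R$, on a connected open set. If $u^5\in L^q_{\rm loc}$, then $u\in W^k\subset C^2$. If also $u\ge0$ and $u\not\equiv0$, then $u>0$.

The first claim follows by repeated use of Lemma 1, since $R_g\in W^{k-2}$. The second is the strong maximum principle. It therefore suffices to find a nonzero, nonnegative weak solution on $M$ with $u^5\in L^q$.

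### Step 1: the case $Y<S$

This is the standard argument, included for completeness. Take a minimizing sequence $u_j\ge0$ with $\|u_j\|_6=1$. It is bounded in $H^1$, so we may assume that $u_j\to u$ weakly in $H^1$, strongly in $L^2$ and almost everywhere.

Put $t=\|u\|_6^6\le1$. The Brezis–Lieb lemma [6] gives $\|u_j-u\|_6^6\to1-t$. By (S),
$$Y=E(u)+\lim E(u_j-u)\ \ge\ Yt^{1/3}+S(1-t)^{1/3}\ \ge\ Yt^{1/3}+S(1-t^{1/3}).$$
Since $Y<S$, this forces $t=1$. So $u$ is a minimizer, and $Lu=Yu^5$ weakly.

For integrability we argue as in [5]. Given $\beta\ge1$, test the equation with $u\min(u,K)^{2\beta}$ and put $v=u\min(u,K)^\beta$. The Sobolev and Hölder inequalities give
$$\|v\|_6^2\le C_\beta\int(1+u^4)v^2\le C_\beta(1+\tau^4)\|v\|_2^2+C_\beta\|u\|^4_{L^6(\{u>\tau\})}\|v\|_6^2 .$$
Fix $\tau$ large enough to absorb the last term, and let $K\to\infty$. This shows that $u^{\beta+1}\in L^2$ implies $u^{\beta+1}\in L^6$. Starting from $\beta=2$, we get $u\in L^s$ for all $s<\infty$, and (R) finishes this case.

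**From now on assume $Y\ge S$.** In particular, $L$ is coercive.

### Step 2: the mass is nonnegative

Fix $p\in M$. After a quadratic change of coordinates, we have a smooth chart $x$ centred at $p$ with $g_{ij}(0)=\delta_{ij}$ and $\partial g_{ij}(0)=0$. Let $\chi$ be a cutoff function supported in the chart, with $\chi=1$ near $p$. Let $r$ be a positive continuous function on $M\setminus\{p\}$ that equals $|x|$ on $\operatorname{supp}\chi$.

Let $\mathcal X$ be the set of $C^2$ metrics $h$ such that $L_h$ is coercive and $h$ has the same 1-jet at $p$ as $g$. Give it the $C^2$ topology. Smooth metrics are dense in $\mathcal X$. Indeed, coercivity is an open condition, and a smooth approximation can be corrected by subtracting $\chi$ times the first-order Taylor polynomial of the error.

Let $\Delta_0$ be the Euclidean Laplacian. For $h\in\mathcal X$ we have, near $p$,
$$|L_hv+\Delta_0v|\le C\big(r^2|\partial^2v|+r|\partial v|+|v|\big), \tag{4}$$
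with $C$ locally uniform in $h$. So the function $f_h=L_h(\chi/r)$, computed pointwise away from $p$, is $O(1/r)$ and lies in $L^2$. Using (E2), define
$$w_h=-L_h^{-1}f_h\in W^{2,2}\subset C^0,\qquad G_h=\frac\chi r+w_h,\qquad A(h)=w_h(p).$$
Then $L_hG_h=0$ away from $p$, and
$$\int_MG_h\,L_hv\;dv_h=4\pi v(p)\qquad\text{for all }v\in W^{2,2}. \tag{5}$$
For smooth $v$ this is integration by parts, done outside a shrinking ball for the term $\chi/r$. The general case follows by density, since $G_h\in L^2$.

By dominated convergence, $f_h\in L^2$ depends continuously on $h$. So does the isomorphism $L_h:W^{2,2}\to L^2$. Hence $h\mapsto w_h\in C^0$ is continuous. For smooth $h\in\mathcal X$ we have $\mathrm{dist}_h(p,\cdot)=r+O(r^3)$, so $A(h)$ is the constant in (P). By density,
$$A(h)\ge0\qquad\text{for all }h\in\mathcal X. \tag{6}$$

Write $G=G_g$ and $w=w_g$. We record a comparison principle:

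**(C)** If $Lv=0$ weakly on $M\setminus\{p\}$ and $v\ge0$ near $p$, then $v\ge0$.

Indeed, testing with $\min(v,0)$ gives $E(\min(v,0))=0$. By (C) and (R), the function $G$ is positive and $C^2$ on $M\setminus\{p\}$.

### Step 3: the mass vanishes

Let $U=(r^2+\varepsilon^2)^{-1/2}$. In the chart, $-\Delta_0U=3\varepsilon^2U^5$ and $r^j|\partial^jU|\le C/r$ for $0\le j\le2$. Take the test function $u_\varepsilon=\chi U+w$. By (4),
$$Lu_\varepsilon=3\varepsilon^2\chi U^5+e_\varepsilon,\qquad |e_\varepsilon|+|u_\varepsilon|\le C/r,$$
with $C$ independent of $\varepsilon\in(0,1)$. Away from $p$ we have $e_\varepsilon\to LG=0$ pointwise as $\varepsilon\to0$. Since $r^{-2}$ is integrable, $\int e_\varepsilon u_\varepsilon\,dv_g\to0$.

Because $dv_g=(1+O(r^2))\,dx$, rescaling $x$ by $\varepsilon$ shows that for each $j\ge1$,
$$\varepsilon^2\!\int\chi^jU^6\,dv_g=\frac b\varepsilon+O(\varepsilon),\qquad 3\varepsilon^2\chi^jU^5\,dv_g\rightharpoonup4\pi\delta_p\ \text{ as measures}.$$
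By convexity, $u_\varepsilon^6\ge(\chi U)^6+6(\chi U)^5w$. Since $w$ is continuous, we obtain
$$E(u_\varepsilon)=\frac{3b}\varepsilon+4\pi A(g)+o(1),\qquad \varepsilon^2\!\int u_\varepsilon^6\,dv_g\ge\frac b\varepsilon+8\pi A(g)+o(1).$$
Consequently
$$S\le Y\le\frac{E(u_\varepsilon)}{\|u_\varepsilon\|_6^2}\le S\Big(1-\frac{4\pi A(g)}{3b}\,\varepsilon+o(\varepsilon)\Big).$$
Together with (6), this gives $A(g)=0$.

### Step 4: the metric $\hat g=G^4g$ on $M\setminus\{p\}$ is flat

Let $\sigma$ be a smooth symmetric 2-tensor with compact support in $M\setminus\{p\}$. For small $|t|$ we have $g_t=g+t\sigma\in\mathcal X$. On $M\setminus\{p\}$, the function $L_{g_t}G$ is $O(t)$ and supported in $\operatorname{supp}\sigma$. Also $G_{g_t}-G=w_{g_t}-w\to0$ uniformly as $t\to0$.

Apply (5) with $h=g_t$ and $v=G_{g_t}-G\in W^{2,2}$:
$$\begin{aligned}
4\pi A(g_t)&=-\int G_{g_t}\,L_{g_t}G\;dv_{g_t}=-\int G\,L_{g_t}G\;dv_{g_t}+o(t)\\
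&=-\frac18\int R_{G^4g_t}\,dv_{G^4g_t}+o(t)=\frac t8\int\langle\mathrm{Ric}_{\hat g},G^4\sigma\rangle_{\hat g}\,dv_{\hat g}+o(t).
\end{aligned}$$
The last equality is the first variation of total scalar curvature at the scalar-flat $C^2$ metric $\hat g$. By (6), the left side is nonnegative for both signs of $t$. As $\sigma$ is arbitrary, $\mathrm{Ric}_{\hat g}=0$. In dimension three this means that $\hat g$ is flat.

### Step 5: a round metric

A flat $C^2$ metric is locally Euclidean in $C^3$ charts, obtained by integrating a parallel orthonormal coframe. On a small punctured ball $B^*=\{0<|x|\le r_0\}$, the metric $\hat g$ is uniformly equivalent to $r^{-4}|dx|^2$. So $\hat g$ is complete, and by the Killing–Hopf theorem its universal cover is Euclidean $\mathbb R^3$.

Since $B^*$ is simply connected, its preimage consists of disjoint copies of $B^*$, one for each sheet. Each copy is closed and unbounded in $\mathbb R^3$ and has compact boundary, so it contains the exterior of a ball. Hence there is only one sheet. We obtain an isometry $y:(M\setminus\{p\},\hat g)\to\mathbb R^3$, and $|y|$ is comparable to $1/r$ near $p$.

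The function
$$u=G\,(1+|y|^2)^{-1/2}$$
therefore lies between two positive constants. The metric $u^4g=(1+|y|^2)^{-2}|dy|^2$ has scalar curvature $24$, so $Lu=3u^5$ away from $p$.

It remains to remove the singularity. The function $v=u-L^{-1}(3u^5)$ is bounded and satisfies $Lv=0$ away from $p$. By (C), $\delta G\pm v\ge0$ for every $\delta>0$, so $v=0$. Thus $u\in W^{2,2}(M)$ solves $Lu=3u^5$ on all of $M$, and (R) completes the proof of Proposition B. $\square$

## 5. Proof of the Theorem

Since $l\le k$, the identities (1) show that every metric in $[\![g]\!]_k$ has Cotton tensor in $W^l$.

Suppose that $h\in[\![g]\!]_k$ is of class $W^j$ with $k\le j\le l+2$. Then $C_h\in W^l\subset W^{j-2}$, so Proposition A gives a $W^{j+1}$ metric in $[\![h]\!]_j\subset[\![g]\!]_k$. Starting from $g$, after at most three such steps we reach a metric $h\in[\![g]\!]_k$ of class $W^m$, where $m=\max(k,l+3)\ge3$.

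Proposition B gives a positive $u\in W^m$ such that $u^4h$ has constant scalar curvature. This metric belongs to $[\![g]\!]_k$ and to $W^m\subset W^{l+3}$. $\square$
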